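\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{out}{Outline}

\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
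\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[Symmetric Poincar\'e Diagonals]{Symmetric Poincar\'e Diagonals\\ and\\ the Surgery Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Poincar\'e embedding of the diagonal $M\to M\times M$ which respects the interchange of factors constrains the twisted Arf invariants of $M$. As a consequence, a finite oriented Poincar\'e space of dimension $4j+2\ge 6$ with infinite dihedral fundamental group is homotopy equivalent to a closed PL manifold if and only if it has such an embedding and its Spivak fibration has a PL reduction. In every even dimension $d\ge 6$ we obtain Poincar\'e spaces whose diagonal embeds, but not symmetrically. We also determine the space of all embeddings of the diagonal in a range.
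\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e diagonals}
The diagonal of a closed $d$-manifold $M$ has a regular neighborhood in $M\times M$, whose complement is the space of ordered pairs of distinct points. A Poincar\'e duality space has no local structure, but one can still ask for a decomposition
\[
M\times M\simeq D(\xi)\cup_{S(\xi)}C
\]
in which $\xi$ is a $(d-1)$-spherical fibration over $M$ and $(C,S(\xi))$ is a Poincar\'e pair. We call such a decomposition a {\it diagonal} of $M$. Throughout the paper $d\ge 4$.

Klein proved that simply connected Poincar\'e spaces have diagonals \cite{K3}, and that in general there is a single obstruction $\mu_M$ \cite{K4}. Klein and Naef identified the transfer of $\mu_M$ with the reduced Reidemeister characteristic \cite{KN}. The latter vanishes when $M$ is finite,\footnote{It also vanishes for finitely dominated $M$, by the recent proof of the Bass trace conjecture \cite{O}. We do not use this.} and they conjectured that a finite $M$ always has a diagonal.

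If $M$ is oriented and $d$ is even, the transfer sends the class of $g\in\pi_1(M)$ to $g+g^{-1}$ in the free abelian group on the conjugacy classes. It is therefore injective, and their theorem has the following consequence:
\begin{equation}\label{eqn:even}
\text{\it A finite oriented Poincar\'e space of even dimension has a diagonal.}
\end{equation}
So for these spaces the existence of a diagonal does not help to recognize manifolds. Our aim is to show that this changes when one more feature of the regular neighborhood is retained.

\subsection{Symmetric diagonals}
For a manifold, the decomposition can be chosen invariant under the interchange of the two factors. The group $C_2$ then acts freely on $C$, and the quotient is the space of {\it unordered} pairs. Accordingly, we call a diagonal {\it symmetric} if it is $C_2$-equivariant and the homotopy orbits of $(C,S(\xi))$ form a Poincar\'e pair (Definition \ref{defn:symmetric}).

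Our first result is a recognition theorem for manifolds. It has the same shape as the Browder--Novikov theorem, with a symmetric diagonal in place of any condition on surgery obstructions. Let $D_\infty=C_2*C_2$.

\begin{bigthm}\label{thm:recognition}
Let $X$ be a finite oriented Poincar\'e space of dimension $4j+2\ge 6$ with fundamental group $D_\infty$. Then $X$ is homotopy equivalent to a closed PL manifold if and only if its Spivak fibration has a PL reduction and $X$ has a symmetric diagonal.
\end{bigthm}

\begin{rem}
The surgery group $L_{4j+2}(\Z[D_\infty])$ is infinitely generated, because it contains Cappell's group $\UNil_{4j+2}$ \cite{Ca1}, \cite{Ca2}. The proof shows that every non-zero element of $\UNil_{4j+2}$ obstructs a symmetric diagonal. By \eqref{eqn:even}, none of them obstructs an ordinary one.
\end{rem}

It follows that the equivariant form of the Klein--Naef conjecture is false, even for spaces which satisfy the conjecture itself.

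\begin{bigthm}\label{thm:examples}
For every even $d\ge 6$ there is a finite Poincar\'e space of dimension $d$, with finite fundamental group, which has a diagonal but no symmetric diagonal.

If $d\equiv 2 \bmod 4$, there are such spaces with trivial Spivak fibration whose fundamental group is dihedral of order $14$. There are also examples with trivial Spivak fibration and fundamental group $D_\infty$.
\end{bigthm}

\begin{rem}
In the language of Kirstein and Kremer \cite{KK}, a symmetric diagonal is an isovariant structure on $M\times M$. They construct isovariant structures under a gap condition on the codimension of the fixed set. That condition excludes the diagonal, which has exactly half the ambient dimension.
\end{rem}

\subsection{The twisted Arf invariant}
Let $k$ be a field of characteristic two, and set $\wp(c)=c^2+c$. A {\it plane system} on $M$ is a local system $V$ of hyperbolic quadratic planes over $k$. Its isotropic lines form a double cover of $M$, with class $w(V)\in H^1(M;\F_2)$. If $d=2n$, the intersection form on $H^n(M;V)$ has a natural quadratic refinement (\S\ref{sec:arf}). We write
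\[
\Arf(M;V)\in k/\wp(k)
\]
for its Arf invariant. Theorems \ref{thm:recognition} and \ref{thm:examples} are deduced from the next result, which holds for every fundamental group.

\begin{bigthm}\label{thm:rigid}
Let $M$ be a finitely dominated Poincar\'e space of even dimension which has a symmetric diagonal. For every $w\in H^1(M;\F_2)$ there is an $\ell\in\F_2$ such that
\[
\Arf(M;V)=\ell
\]
for every $k$ and every plane system $V$ over $k$ with $w(V)=w$.
\end{bigthm}

To prove it, we express the Arf invariant as a single value of a quadratic form on the cohomology of $M\times M$. We then move that value to the diagonal, along the cobordism which Conner and Floyd associate with an involution \cite{CF}. A related use of the diagonal class, for the Kervaire semicharacteristic, appears in \cite{Su}.

\subsection{The space of diagonals}
Without the symmetry there is a complete answer in a range. Let $\cE(M)$ be the space of all diagonals of $M$, and let $LM$ be the free loop space. In \S\ref{sec:hopf} we define a connective spectrum
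\[
\Lambda(M)=(LM^{\kappa}/M^{\kappa})_{hC_2},
\]
where $C_2$ acts by reflecting loops and $\kappa$ is a stable spherical fibration of rank zero. We also define a point $\mu\in\Omega^\infty\Lambda(M)$, whose component is Klein's obstruction. Let $\cN(M)$ be the space of paths from $\mu$ to zero.

\begin{bigthm}\label{thm:moduli}
For a finitely dominated Poincar\'e space $M$ of dimension $d\ge 4$ there is a $(d-4)$-connected map $\cE(M)\to\cN(M)$, natural with respect to equivalences of $M$.
\end{bigthm}

\begin{bigcor}\label{cor:classify}
If $d\ge 5$ and $M$ has a diagonal, then $\pi_0\cE(M)$ is a torsor over $\pi_1\Lambda(M)$. For simply connected $M$ this group is $\pi_2(M)$ when $d$ is odd, and $\pi_2(M)\otimes\Z/2$ when $d$ is even.
\end{bigcor}

\begin{rem}
Naef and Safronov \cite{NS} associate with a diagonal a lift of the Euler characteristic from $LM$ to the constant loops. They record the expectation that a $C_2$-equivariant lift is a complete invariant when $d$ is large. Theorem \ref{thm:moduli} provides a complete invariant of this kind for $d\ge 5$, although we do not compare its underlying lift with theirs. Klein has recently proved a similar result for embeddings in a disk \cite{K5}.
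\end{rem}

\begin{rem}
We do not decide the conjecture of \cite{KN} for ordinary diagonals. We also do not know whether Theorem \ref{thm:examples} holds for $d=4$, or for oriented spaces when $4$ divides $d$.
\end{rem}

\begin{out}
Conventions are fixed in \S\ref{sec:prelim}. We define the twisted Arf invariant in \S\ref{sec:arf}, localize it in \S\ref{sec:cobordism}, and compare it with the surgery obstruction in \S\ref{sec:surgery}. The next two sections prepare for Theorem \ref{thm:moduli} and can be read directly after \S\ref{sec:prelim}. The proofs are assembled in \S\ref{sec:proofs}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces}
Limits, colimits, fibers, sections and group actions are all meant in the homotopy invariant sense. A map is $r$-connected if its fibers are $(r-1)$-connected. We use three standard facts.
\begin{itemize}
\item The base change of a pushout square along a map to its last vertex is a pushout square.
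\item If the two maps out of the first vertex of a pushout square are $a$- and $b$-connected, then the square is $(a+b-1)$-cartesian (Blakers--Massey).
\item An $r$-connected map of spaces over an $m$-dimensional complex induces an $(r-m)$-connected map on spaces of sections.
\end{itemize}

\subsection{Poincar\'e duality spaces}
Poincar\'e spaces and pairs are finitely dominated, in the sense of \cite{W1}. The letter $M$ denotes a connected Poincar\'e space of dimension $d\ge 4$. It has the homotopy type of a $d$-dimensional simplicial complex. We set
\[
N=M\times M .
\]

Let $S^\tau$ be the Spivak tangent fibration of $M$, viewed as a parametrized spectrum with fiber $S^d$. For a spectrum $E$ over $M$, duality is an equivalence $\Gamma(M;E)\simeq\colim_M(E\wedge S^{-\tau})$, where $\Gamma$ denotes sections \cite[thm.~D]{K2}. It takes the unit section to the stable fundamental class $[M]\in\Omega^\infty M^{-\tau}$. We write $\nu=(-\tau)\times(-\tau)$ for the normal fibration of $N$.

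Let $\Delta_\sharp$ be the left adjoint of restriction along $\Delta\colon M\to N$. Duality on $N$ gives $\Gamma(N;\Delta_\sharp E)\simeq\colim_M(E\wedge S^{-2\tau})$. The {\it umkehr map} $u\in\Omega^\infty\Gamma(N;\Delta_\sharp S^\tau)$ is the section corresponding to $[M]$. By duality on $M$, composition with $u$ is an equivalence
\begin{equation}\label{eqn:umkehr}
\map_M(S^\tau,E)\xrightarrow{\ \simeq\ }\Gamma(N;\Delta_\sharp E).
\end{equation}

\subsection{Diagonals}
A {\it diagonal} of $M$ is a pushout square
\begin{equation}\label{eqn:square}
\begin{tikzcd}
S\ar[r]\ar[d,"\xi"']&C\ar[d]\\
M\ar[r,"\Delta"']&N
\end{tikzcd}
\end{equation}
such that $\xi$ is a $(d-1)$-spherical fibration and $[N]$ induces a fundamental class of $(C,S)$. Diagonals and their equivalences form the space $\cE(M)$.

Let $S^\xi$ be the unreduced fiberwise suspension of $\xi$, based at one pole. The based space $\Delta_\sharp S^\xi$ over $N$ has total space $\Theta=M\cup_SN$. A section of $\Theta\to N$ is {\it nondegenerate} if its stabilization corresponds under \eqref{eqn:umkehr} to an equivalence $S^\tau\simeq\Sigma^\infty S^\xi$. Any pushout square \eqref{eqn:square} with $\xi$ spherical has a {\it collapse}
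\[
c\colon N\simeq M\cup_SC\to\Theta .
\]
It is nondegenerate precisely when $[N]$ induces a fundamental class of the mapping cylinder pair $(D(\xi),S)$. Since $C\to N$ is $2$-connected, this is equivalent to the square being a diagonal (\cite[thm.~2.1]{W1}, \cite[\S2]{K1}).

\begin{defn}\label{defn:symmetric}
Let $C_2$ act trivially on $M$ and by interchange on $N$. A {\it symmetric diagonal} is a square \eqref{eqn:square} of spaces with $C_2$-action, whose underlying square is a diagonal, such that
\[
(\bar C,\bar S):=(C_{hC_2},S_{hC_2})
\]
is a Poincar\'e pair of dimension $2d$. We also write $\bar N=N_{hC_2}$.
\end{defn}

\begin{ex}\label{ex:manifold}
A closed PL manifold has a symmetric diagonal. Take $C$ to be the closed complement of an invariant regular neighborhood of the diagonal. Then $\bar C\simeq C/C_2$ is a compact manifold with boundary $\bar S$.
\end{ex}

\section{The twisted Arf invariant}\label{sec:arf}

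In this section and the next, $k$ is a field of characteristic two and $d=2n$.

\subsection{The norm}
Let $\cL$ be a local system of $k$-vector spaces on $Y$. A class $x\in H^j(Y;\cL)$ has a Steenrod external square
\[
\cP(x)\in H^{2j}((Y\times Y)_{hC_2};\cL\boxtimes\cL).
\]
It restricts to $x\times x$ on $Y\times Y$, and $\cP(x+y)=\cP(x)+\cP(y)+\tr(x\times y)$.

\begin{defn}
A {\it monomial system} $V$ on $Y$ consists of a finite cover $Y'\to Y$, a double cover $p\colon\hat Y\to Y'$ with deck transformation $T$, a rank one local system $\cL$ on $\hat Y$, and a $T$-invariant trivialization of $\cL\otimes T^*\cL$. We also write $V$ for the direct image of $\cL$ on $Y$, so that $H^*(Y;V)=H^*(\hat Y;\cL)$.
\end{defn}

The plane systems are those with $Y'=Y$. In that case $\hat Y$ is the space of isotropic lines and $\cL$ is the tautological line.

The map $(1,T)\colon\hat Y\to\hat Y\times\hat Y$ is equivariant, so it induces
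\begin{equation}\label{eqn:gamma}
\gamma\colon Y'\to(\hat Y\times\hat Y)_{hC_2},
\end{equation}
and $\gamma^*(\cL\boxtimes\cL)$ is trivialized. The {\it norm} of $x\in H^j(Y;V)$ is
\[
\Nm(x)=\gamma^*\cP(x)\in H^{2j}(Y';k).
\]
This is the Evens norm \cite{E}. For trivial $\cL$ it underlies the quadratic form of Browder and Livesay \cite{BL}. It is natural, is defined for pairs as well, and inherits the following properties from $\cP$.
\begin{itemize}
\item[(N1)] $\Nm(cx)=c^2\Nm(x)$, and $\Nm(x+y)=\Nm(x)+\Nm(y)+\tr(x\cup T^*y)$.
\item[(N2)] $\Nm(x\cup y)=\Nm(x)\cup\Nm(y)$, for classes with coefficients in two such lines on the same double cover.
\item[(N3)] $\Nm(p^*y)=\sum_i\Sq^i(y)\,w^{j-i}$ for $y\in H^j(Y';\F_2)$, where $w$ is the class of $p$.
\item[(N4)] If $p$ is trivial and $x=(x_+,x_-)$, then $\Nm(x)=x_+\cup x_-$.
\end{itemize}

Suppose that $Y$ is a possibly disconnected Poincar\'e space of dimension $2j$. Then $H^*(Y;V)$ has the nonsingular intersection form $x\cdot y=\langle x\cup T^*y,[\hat Y]\rangle$. By (N1), the function
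\[
q_Y(x)=\langle\Nm(x),[Y']\rangle
\]
is a quadratic refinement of this form on $H^j(Y;V)$.

\begin{defn}
The element $\Arf(Y;V)\in k/\wp(k)$ is the class of $\sum_iq_Y(u_i)q_Y(v_i)$, where $u_i,v_i$ is a symplectic basis of $H^j(Y;V)$.
\end{defn}

\begin{lem}\label{lem:bordism}
Let $(W,Y)$ be a Poincar\'e pair of dimension $2j+1$ with a monomial system $V$, and let $x\in H^j(Y;V)$. If $x\cdot(y|_Y)=0$ for all $y\in H^j(W;V)$, then $q_Y(x)=0$.
\end{lem}

\begin{proof}
By duality the coboundary of $x$ in $H^{j+1}(W,Y;V)$ vanishes, so $x$ extends over $W$. Then $\Nm(x)$ extends over the cover $W'$, in which $[Y']$ is a boundary.
\end{proof}

\subsection{Passing to the square}
Fix a plane system $V=(\hat M,\cL)$ on $M$, and set $w=w(V)$. Define a monomial system $\cV$ of rank four on $\bar N$. Its top cover is $(\hat M\times\hat M)_{hC_2}$, its deck transformation is $T\times T$, and its line is $\cL\boxtimes\cL$. For a space $Y$ over $\bar N$, we abbreviate $H_d(Y;\cV^*)$ to $H_d(Y)$. Its elements define linear functionals on $H^d(Y;\cV)$.

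We have $H^*(N;\cV)=H^*(M;V)\otimes H^*(M;V)$, with the product intersection form.

\begin{lem}\label{lem:products}
We have $q_N(x\times y)=0$ for all classes $x,y\in H^*(M;V)$ of complementary degrees.
\end{lem}

\begin{proof}
Both projections $\hat M\times\hat M\to\hat M$ carry $T\times T$ to $T$. By (N2) and naturality, $\Nm(x\times y)$ is the pullback of $\Nm(x)\times\Nm(y)$ along the double cover $N'\to N$. A double cover has degree zero mod $2$.
\end{proof}

Over $M\times BC_2\subset\bar N$, the top cover has two parts, both preserved by $T\times T$. One is $\hat M\times BC_2$, coming from the diagonal of $\hat M$. The other comes from the graph of $T$. It is a copy of $M$, included by the map $\gamma$ of \eqref{eqn:gamma}, and it covers $M\times BC_2$ by $(1,w)$. Let $a$ generate $H^1(BC_2;\F_2)$. We obtain an orthogonal splitting
\begin{equation}\label{eqn:split}
\cV|_{M\times BC_2}=\cV_1\perp\cV_2
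\end{equation}
into plane systems, where
\begin{itemize}
\item $\cV_1$ is pulled back from the plane system $V^{[2]}=(\hat M,\cL^{\otimes2})$ on $M$;
\item $\cV_2$ has trivial line, and its double cover has class $w+a$.
\end{itemize}
The essential point is that $\cV_2$ does not involve $\cL$. Its homology is that of $M$, so the fundamental class defines an element
\[
\psi\in H_d(M;k)\subset H_d(M\times BC_2).
\]
By the definition of the norm, its image $\Delta_*\psi\in H_d(\bar N)$ satisfies
\begin{equation}\label{eqn:psi}
\Delta_*\psi(\cP(x))=q_M(x),\qquad \Delta_*\psi(\tr(x\times y))=x\cdot y .
\end{equation}
Here $|x|=n$ in the first equation and $|x|+|y|=d$ in the second.

Let $M_0$ be the $(n-1)$-skeleton of $M$, and let $\iota\colon N\to\bar N$ be the canonical map.

\begin{prop}\label{prop:half}
There are classes $A\in H^d(N;\cV)$ and $\beta\in H_d(M\times BC_2)$ such that
\begin{enumerate}
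\item $q_N(A)$ represents $\Arf(M;V)$;
\item $\beta$ comes from $H_d(M_0\times BC_2;\cV_1^*)$;
\item $\iota_*(A\cdot-)=\Delta_*(\psi+\beta)$ in $H_d(\bar N)$.
\end{enumerate}
\end{prop}

\begin{proof}
The chain complex of $\bar N$ is $(H\otimes H)_{hC_2}$, where $H=H_*(M;V^*)$. Its homology is spanned by the image of $\iota_*$ together with the classes $h\otimes h\otimes e_i$ of degree $2|h|+i$, for $i>0$. In degree $d$ the latter have $|h|<n$, so they come from $(M_0\times M_0)_{hC_2}$.

The involution of $M_0\times M_0$ is free away from the diagonal, and this complex has dimension at most $d-2$. Hence $H_d(M_0\times BC_2)\to H_d((M_0\times M_0)_{hC_2})$ is onto. The summand of its source belonging to $\cV_2$ is $H_d(M_0;k)=0$. We conclude that
\[
\Delta_*\psi=\iota_*\alpha+\Delta_*\beta
\]
for some $\alpha\in H_d(N)$ and some $\beta$ satisfying (2).

Classes of degree at least $n$ vanish on $M_0$, so $\Delta_*\beta$ annihilates the classes appearing in \eqref{eqn:psi}. Therefore
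\begin{equation}\label{eqn:alpha}
\alpha(x\times x)=q_M(x),\qquad\alpha(x\times y+y\times x)=x\cdot y .
\end{equation}

Choose a symplectic basis $u_i,v_i$ of $H^n(M;V)$. Choose also a homogeneous basis $x_j$ of $H^{<n}(M;V)$, with dual basis $x_j'$ of $H^{>n}(M;V)$. Put
\[
A=\sum_i\bigl(u_i\times v_i+q_M(v_i)\,u_i\times u_i+q_M(u_i)\,v_i\times v_i\bigr)+\sum_jx_j\times x_j' .
\]
Evaluation on the basis shows that the functional $A\cdot-$ also satisfies \eqref{eqn:alpha}. Its difference from $\alpha$ is thus an alternating bilinear form on $H^*(M;V)$. Such a form is the sum of a bilinear form and its transpose, so $\iota_*$ kills it. This proves (3).

By Lemma \ref{lem:products}, $q_N$ vanishes on each term of $A$. The only two distinct terms which can intersect nontrivially are the multiples of $u_i\times u_i$ and $v_i\times v_i$ for the same $i$. Hence $q_N(A)=\sum_iq_M(u_i)q_M(v_i)$, which proves (1).
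\end{proof}

\section{The Conner--Floyd cobordism}\label{sec:cobordism}

Now assume that $M$ has a symmetric diagonal. The analog of the projective bundle of $\xi\oplus\mathbb R$ is the Poincar\'e space
\[
Z=D(\xi)\cup_S\Cyl(S\to\bar S)
\]
of dimension $2d$, where $\Cyl$ denotes the mapping cylinder. The inclusion of $M$ and the map $\xi_{hC_2}\colon\bar S\to M\times BC_2$ combine to give a map $Z\to M\times BC_2$.

\begin{lem}\label{lem:W}
There is a Poincar\'e pair $(W,N\amalg Z)$ of dimension $2d+1$ and a pushout square
\[
\begin{tikzcd}
Z\ar[r]\ar[d]&W\ar[d]\\
M\times BC_2\ar[r,"\Delta"']&\bar N
\end{tikzcd}
\]
such that $W\to\bar N$ restricts to $\iota$ on $N$.
\end{lem}

\begin{proof}
The space $\Cyl(C\to\bar C)$ is an interval bundle over the Poincar\'e pair $(\bar C,\bar S)$. It is therefore a Poincar\'e pair with boundary $C\cup_S\Cyl(S\to\bar S)$. Glue it to $Z\times[0,1]$ along $\Cyl(S\to\bar S)\subset Z\times 0$. The result is a Poincar\'e pair $W$, whose boundary components are $Z\times1$ and $D(\xi)\cup_SC\simeq N$.

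We have $W\simeq Z\cup_{\bar S}\bar C$. Taking homotopy orbits in \eqref{eqn:square} gives $\bar N\simeq(M\times BC_2)\cup_{\bar S}\bar C$. This yields the pushout square. On each of $M$, $S$ and $C$, the map to $\bar N$ is the canonical map to homotopy orbits, so on $N$ it is $\iota$.
\end{proof}

\begin{lem}\label{lem:Z}
The map $Z\to M\times BC_2$ is a $d$-spherical fibration. For any local system $E$ of $k$-vector spaces on $M$,
\[
H^*(Z;E)=\bigoplus_{i=0}^dH^{*-i}(M;E)\,a^i .
\]
\end{lem}

\begin{proof}
The map $\bar S\to M\times BC_2$ is $(d-1)$-spherical. Let $e\in H^*(M;\F_2)[a]$ be its Euler class. If the coefficient of $a^d$ in $e$ were zero, then $H^*(M;\F_2)[a]/(e)$ would surject onto $\F_2[a]$. This quotient embeds in $H^*(\bar S;\F_2)$ by the Gysin sequence, and the latter is finite dimensional. So $e$ is monic of degree $d$ in $a$.

By definition, $Z$ is the fiberwise join over $M\times BC_2$ of $\bar S$ with the double cover of class $a$. It is therefore $d$-spherical with Euler class $ae$. As $ae$ is monic of degree $d+1$, the formula follows from the Gysin sequence.
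\end{proof}

In particular, if $\omega$ generates $H^d(M;\F_2)$, then $\langle\omega a^d,[Z]\rangle=1$.

Let $\hat Z\to Z$ be the double cover with class $w+a$. It is the pullback of $Z$ along $(1,w)\colon M\to M\times BC_2$, so $\hat Z\to M$ is a $d$-spherical fibration. Hence $H^d(\hat Z;\F_2)$ is two dimensional and contains the non-zero class $\omega$. Since $\omega\cdot\omega=0$, we may complete it to a basis $\omega,z_0$ with $z_0\cdot\omega=1$. Using the trivial line on $\hat Z$, define
\begin{equation}\label{eqn:ell}
\ell=q_Z(z_0)\in\F_2 .
\end{equation}
Neither $k$ nor $\cL$ enters into this definition.

\begin{prop}\label{prop:local}
Let $\beta$ be as in Proposition \ref{prop:half}. Suppose that $z\in H^d(Z;\cV)$ and that the class $z\cdot-\in H_d(Z)$ maps to $\psi+\beta\in H_d(M\times BC_2)$. Then $q_Z(z)\equiv\ell \bmod\wp(k)$.
\end{prop}

\begin{proof}
Write $z=z'+z''$ according to \eqref{eqn:split}. Then $q_Z(z)=q_Z(z')+q_Z(z'')$, the class $z'\cdot-$ maps to $\beta$, and $z''\cdot-$ maps to $\psi$.

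By Lemma \ref{lem:Z} we can write $z'=\sum_iy_ia^{d-i}$ with $y_i\in H^i(M;V^{[2]})$. Suppose $z'\ne0$, and let $i$ be the least index with $y_i\ne0$. Choose $y\in H^{d-i}(M;V^{[2]})$ with $y_i\cdot y\ne0$. The products of $y$ with the later coefficients vanish for reasons of degree, so
\[
\beta(ya^i)=z'\cdot ya^i=y_i\cdot y\ne0 .
\]
Since $\beta$ comes from $M_0\times BC_2$, the class $y$ has degree less than $n$. Thus all non-zero coefficients of $z'$ have degree greater than $n$. Their norms and their pairwise products lie in the cohomology of $M$ above degree $d$, and so vanish. By (N1) and (N2), $q_Z(z')=0$.

The class $z''$ lies in $H^d(\hat Z;k)$, and $z''\cdot\omega=\psi(\omega)=1$. Hence $z''=z_0+c\,\omega$ for some $c\in k$. By (N3) we have $\Nm(\omega)=\omega(w+a)^d=\omega a^d$, so $q_Z(\omega)=1$. Therefore $q_Z(z'')=\ell+c+c^2$.
\end{proof}

\section{Surgery obstructions}\label{sec:surgery}

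\subsection{The additivity formula}
Let $\theta$ be a nonsingular $(-1)^n$-quadratic form on a finitely generated free $\Z[\pi]$-module, with basis $e_i$ and matrix $(\theta_{ij})$. Thus its intersection matrix is $\theta+(-1)^n\theta^*$, and $\theta_{ii}$ represents the self-intersection of $e_i$. Let $V$ be a plane system, viewed as a representation of $\pi$, with bilinear form $b$. Define a quadratic form $\theta\otimes V$ over $k$ by
\[
\sum_ie_i\otimes v_i\longmapsto\sum_{i,j}b(v_i,\theta_{ij}v_j).
\]
Since $b$ is symmetric and invariant, this is independent of the choice of basis and matrix. The construction preserves sums and hyperbolic forms. So $\theta\mapsto\Arf(\theta\otimes V)$ is a homomorphism on $L_{2n}(\Z[\pi])$.

\begin{prop}\label{prop:additive}
Let $X$ be a finite connected Poincar\'e space of dimension $2n\ge6$. Any degree one normal map from a closed PL manifold to $X$ is normally bordant to a map $f\colon M\to X$, with $M$ connected, such that
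\[
\Arf(M;f^*V)=\Arf(X;V)+\Arf(\sigma(f)\otimes V)
\]
for all plane systems $V$ on $X$. Here $\sigma(f)$ is the surgery obstruction.
\end{prop}

\begin{proof}
Arrange that $f$ is $n$-connected and that its kernel is a free module with form $\theta$ and basis $e_i$ \cite[\S5]{W2}. One trivial surgery adds a hyperbolic pair $x,y$. For suitable $m_i\in\Z[\pi]$, the elements $e_i+x+m_iy$ have zero self-intersection. Together with $x$ and $y$ they form a basis. So we may assume that every $e_i$ has zero self-intersection, and take $\theta_{ii}=0$. By \cite[thm.~5.2]{W2}, each $e_i$ is then represented by an embedding of $S^n\times D^n$.

There is an orthogonal splitting
\[
H^n(M;f^*V)=f^*H^n(X;V)\perp K,
\]
where $K$ is spanned by the Poincar\'e duals of the classes $e_i\otimes v$. As $f$ has degree one, $q_M$ restricts to $q_X$ on the first summand. On $K$, the forms $q_M$ and $\theta\otimes V$ both refine the intersection form, and the second vanishes on each $e_i\otimes v$.

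It remains to see that the first does too. The dual of $e_i\otimes v$ comes from the cohomology of $S^n\times D^n$ relative to its boundary. The system $V$ is trivial there, and products of relative classes of degree $n$ vanish. So the norm is zero by (N4).
\end{proof}

\subsection{Dihedral groups}
Let $n$ be odd, let $s,s'$ be the generating involutions of $D_\infty$, and use the trivial orientation character. Suppose that $\rho,\rho'$ are square integer matrices of the same size such that $(\rho-\rho^{\top})(\rho'-\rho'^{\top})$ is nilpotent. Then
\[
\theta(\rho,\rho')=\begin{pmatrix}\rho s&1\\0&\rho's'\end{pmatrix}
\qquad\text{and}\qquad
\theta_x(\rho,\rho')=\begin{pmatrix}\rho&1\\0&x\rho'\end{pmatrix}
\]
are nonsingular $(-1)$-quadratic forms over $\Z[D_\infty]$ and $\Z[x]$ respectively. Let $\varphi_{\rho,\rho'}(x)\in\F_2[x]/\wp(\F_2[x])$ be the Arf invariant of the mod $2$ reduction of the second. For example, $\varphi_{1,1}(x)=x$.

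We need the following known calculation.

\begin{thm}\label{thm:unil}
For $n$ odd, $L_{2n}(\Z[D_\infty])=L_{2n}(\Z)\oplus\UNil_{2n}$, where $\UNil_{2n}$ consists of the classes of the forms $\theta(\rho,\rho')$. The rule $\theta(\rho,\rho')\mapsto\varphi_{\rho,\rho'}$ defines an isomorphism
\[
\UNil_{2n}\cong x\F_2[x]/\wp(x\F_2[x]).
\]
\end{thm}

The splitting is Cappell's theorem \cite{Ca2}, combined with $L_{2n}(\Z[C_2])=L_{2n}(\Z)$ \cite[thm.~13A.1]{W2}. Connolly and Ranicki \cite{CoR} show that passing from $\theta$ to $\theta_x$ identifies $\UNil_{2n}$ with the reduced $L$-group of $\Z[x]$. For the detection of that group by the Arf invariant, see \cite{CK} and \cite{CD}.

For $t\in k^\times$, let $V_t$ be the hyperbolic plane with isotropic basis $v_+,v_-$, where $b(v_+,v_-)=1$, and with the action
\[
sv_\pm=v_\mp,\qquad s'v_\pm=t^{\pm1}v_\mp .
\]
Both generators interchange the isotropic lines, so $w(V_t)$ is independent of $t$. If $t^m=1$, the action factors through the dihedral group of order $2m$.

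\begin{lem}\label{lem:dihedral}
We have
\[
\Arf(\theta(\rho,\rho')\otimes V_t)=\varphi_{\rho,\rho'}(t)+\varphi_{\rho,\rho'}(t^{-1}).
\]
If $\theta$ is defined over $\Z$, then $\Arf(\theta\otimes V_t)=0$.
\end{lem}

\begin{proof}
In the basis $v_+,v_-$, the form $b(-,s-)$ is diagonal with entries $1,1$, and $b(-,s'-)$ is diagonal with entries $t,t^{-1}$. Let $P$ and $P'$ be the free abelian groups belonging to the two blocks. Then $\theta(\rho,\rho')\otimes V_t$ is the orthogonal sum of its restrictions to
\[
(P\otimes kv_-)\oplus(P'\otimes kv_+)\quad\text{and}\quad(P\otimes kv_+)\oplus(P'\otimes kv_-).
\]
These restrictions are the specializations of $\theta_x(\rho,\rho')$ at $x=t$ and $x=t^{-1}$. If $\theta$ is defined over $\Z$, the vectors $e_i\otimes v_+$ span a Lagrangian of $\theta\otimes V_t$.
\end{proof}

\section{Compression}\label{sec:compression}

We return to ordinary diagonals and to arbitrary $d\ge4$. Let $\cC(M)$ be the space of pairs $(\xi,c)$, where $\xi\colon S\to M$ is $(d-1)$-spherical and $c$ is a nondegenerate section of $\Theta\to N$.

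\begin{prop}\label{prop:compress}
Passing to the collapse defines a $(d-4)$-connected map $\cE(M)\to\cC(M)$.
\end{prop}

This extends Klein's compression theorem \cite{K3}, in the case of the diagonal, from existence to spaces of embeddings. We need three lemmas. The second is a version for spaces of the cocartesian replacement theorem of \cite{K1}, and the third is the basic estimate of \cite{KW}.

\begin{lem}\label{lem:join}
Let $S\to M$ be $a$-connected, and let $M'\to M$ be a $b$-connected map with a section. Put $S'=S\times_MM'$. Then $M\cup_SS'\to M'$ is $(a+b)$-connected.
\end{lem}

\begin{proof}
This map is the fiberwise join over $M'$ of the $(b-1)$-connected section with the $a$-connected map $S'\to M'$.
\end{proof}

Given maps $M\leftarrow S\to C'$, consider the functor $\Phi(C)=M\cup_SC$. It goes from spaces under $S$ and over $C'$ to spaces under $M$ and over $\Phi(C')$. Its right adjoint is $\Psi(Y)=Y\times_{\Phi(C')}C'$. A {\it realization} of $Y$ is an object $C$ together with an equivalence $\Phi(C)\simeq Y$.

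\begin{lem}\label{lem:replace}
Suppose that $S\to M$ is $a$-connected and $Y\to\Phi(C')$ is $b$-connected, with $a,b\ge2$. Suppose that $(Y,M)$ is a relative complex of dimension at most $m\le a+b$. Then the space of realizations of $Y$ is $(a+b-m-1)$-connected.
\end{lem}

\begin{proof}
Each map $C\to\Phi(C)$ is $a$-connected, hence an isomorphism on $\pi_0$ and $\pi_1$. By excision with local coefficients, $\Phi$ preserves and reflects the connectivity of maps. Pull back the pushout square defining $\Phi(C')$ to $Y$. This exhibits the counit $\Phi\Psi(Y)\to Y$ as a cobase change of a map as in Lemma \ref{lem:join}. The counit is therefore $(a+b)$-connected.

We first build one realization, by induction over the relative skeleta $Y_j$. Start with $C_{-1}=S$. Suppose that $j<m$ and that we have $C_j\to\Psi(Y)$ with $\Phi(C_j)\simeq Y_j$ over $Y$. The counit is $(j+1)$-connected. So $Y_j\to\Phi\Psi(Y)$ is $j$-connected, and each $(j+1)$-cell of $(Y,Y_j)$ lifts to $(\Phi\Psi(Y),Y_j)$. It follows that $C_j\to\Psi(Y)$ is $j$-connected, and that the pushout square
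\[
\begin{tikzcd}
C_j\ar[r]\ar[d]&\Psi(Y)\ar[d]\\
Y_j\ar[r]&\Phi\Psi(Y)
\end{tikzcd}
\]
is $(a+j-1)$-cartesian. The cells therefore lift further to $(\Psi(Y),C_j)$. Attaching them defines $C_{j+1}$, and $C_m$ is a realization.

Now let $C$ and $B$ be two realizations, viewed as spaces under $S$ and over $\Psi(Y)$. Any map $C\to B$ of such spaces is an equivalence, because $\Phi$ carries it to one. So the space of these maps is the space of paths from $C$ to $B$. By Blakers--Massey, $B\to\Psi(Y)$ is $(a+b-1)$-connected. The cohomology of $(C,S)$ with local coefficients agrees with that of $(Y,M)$, and so vanishes above degree $m$. By obstruction theory the space of paths is $(a+b-m-2)$-connected.
\end{proof}

Let $Y$ be a Poincar\'e space of dimension $m$ with normal fibration $\nu_Y$, and let $E\to Y$ be a map. Write $\Gamma(E)$ for its space of sections. Write $\Gamma^{\rm st}(E)$ for the space of lifts of $[Y]$ to $\Omega^\infty E^{\nu_Y}$.

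\begin{lem}\label{lem:stable}
If $E\to Y$ is $r$-connected, with $r\ge2$, then $g\mapsto g_*[Y]$ is a $(2r-1-m)$-connected map $\Gamma(E)\to\Gamma^{\rm st}(E)$.
\end{lem}

\begin{proof}
By duality, this is the map on sections induced by the maps from each fiber $E_y$ to the fiber of $Q(E_{y+})\to QS^0$ over $1$. These maps are $(2r-1)$-connected by the Freudenthal theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
Fix $(\xi,c)$. We must show that the fiber $\cE_c$ over it is $(d-5)$-connected. Pulling back $\Theta=M\cup_SN$ along $c$ gives a decomposition
\[
N\simeq M'\cup_{S'}C' .
\]
The fibers of $\Theta\to N$ are $(d-1)$-connected. So $c$ is $(d-1)$-connected, and so is its base change $p\colon M'\to M$. The map $S'\to M'$ is the fibration $p^*\xi$.

A section $h$ of $p$ determines a map $S\to S'\to C'$. Put $N_h=M\cup_SC'$. The map $N_h\to N$ is a cobase change of $M\cup_SS'\to M'$. By Lemma \ref{lem:join} it is $(2d-2)$-connected.

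A point of $\cE_c$ is a space $C$ under $S$ and over $N$, together with an equivalence $M\cup_SC\to N$ over $\Theta$. By the universal properties, this is the same as a section $h$ together with a factorization $S\to C\to C'$, such that the composite $M\cup_SC\to N_h\to N$ is an equivalence.

Let $\cF$ be the space of pairs $(h,g)$, where $g$ is a section of $N_h\to N$ under $M$. We have just described a map $\cE_c\to\cF$, whose fiber over $(h,g)$ is the space of realizations of $g\colon N\to N_h$. Apply Lemma \ref{lem:replace} with $a=d-1$, $b=2d-3$ and $m=2d$. The fibers of $\cE_c\to\cF$ are then $(d-5)$-connected. So it suffices to prove that $\cF$ is $(d-4)$-connected.

Let $\cF^{\rm st}$ be the space of pairs consisting of $h$ and a point of $\Gamma^{\rm st}(N_h)$. The space of sections of $N_h\to N$ along $M$ is $(d-3)$-connected. Forgetting that $g$ is a map under $M$ is therefore a $(d-3)$-connected map. By Lemma \ref{lem:stable}, stabilizing $g$ is $(2d-5)$-connected. Hence $\cF\to\cF^{\rm st}$ is $(d-3)$-connected.

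To identify $\cF^{\rm st}$, use $c$ to identify $\xi$ stably with $\tau$. Then $N_h^\nu/C'^{\,\nu}\simeq M^{-\tau}$ and $N^\nu/C'^{\,\nu}\simeq M'^{\,-\tau}$. We obtain a cartesian square of spectra, natural in $h$:
\[
\begin{tikzcd}
N_h^\nu\ar[r]\ar[d]&N^\nu\ar[d]\\
M^{-\tau}\ar[r,"h_*"']&M'^{\,-\tau}.
\end{tikzcd}
\]
Let $\eta\in\Omega^\infty M'^{\,-\tau}$ be the image of $[N]$. The class $p_*\eta$ is dual to the stabilization of $c$, which we have identified with $u$. So $p_*\eta=[M]$, that is, $\eta\in\Gamma^{\rm st}(M')$.

By the square, $\Gamma^{\rm st}(N_h)$ is the space of lifts of $\eta$ along $h_*$. Since $p_*h_*=1$, this is the space of paths from $h_*[M]$ to $\eta$ in $\Gamma^{\rm st}(M')$. Consequently $\cF^{\rm st}$ is the fiber of $\Gamma(M')\to\Gamma^{\rm st}(M')$ over $\eta$. By Lemma \ref{lem:stable} this map is $(d-3)$-connected. So $\cF^{\rm st}$ is $(d-4)$-connected, and therefore $\cF$ is too.
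\end{proof}

\section{Hopf invariants}\label{sec:hopf}

\subsection{The quadratic approximation}
For a spectrum $E$, let $R(E)$ be the pullback of the Tate diagonal $E\to(E\wedge E)^{tC_2}$ along $(E\wedge E)^{hC_2}\to(E\wedge E)^{tC_2}$. There is a fiber sequence
\[
D_2E\to R(E)\to E,\qquad D_2E=(E\wedge E)_{hC_2}.
\]
For suspension spectra this is the tom Dieck sequence of \cite[\S5]{KN}. Squaring defines a natural section $\sq\colon\Omega^\infty E\to\Omega^\infty R(E)$, which is only a map of spaces. For a based space $Y$, the diagonal of $Y$ defines a natural section $\delta_Y$ of $R(\Sigma^\infty Y)\to\Sigma^\infty Y$. The maps $\sq$ and $\delta_Y$ agree on $Y$.

The difference $\sq-\delta_Y\colon QY\to QD_2Y$ is the stable Hopf invariant \cite{CrR}. Denote its fiber by $P_2Y$. We use the metastable EHP theorem (\cite{Mi}; see also \cite[\S4]{K5}):
\begin{equation}\label{eqn:ehp}
\text{\it If $Y$ is $(r-1)$-connected, $r\ge2$, then $Y\to P_2Y$ is $(3r-2)$-connected.}
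\end{equation}

\subsection{The point $\mu$}
Apply $R$ fiberwise, and consider the canonical map
\begin{equation}\label{eqn:assembly}
\Gamma(N;\Delta_\sharp R(S^\tau))\to\Gamma(N;R(\Delta_\sharp S^\tau)).
\end{equation}

\begin{defn}
The spectrum $\Lambda(M)$ is the cofiber of \eqref{eqn:assembly}. The point $\mu\in\Omega^\infty\Lambda(M)$ is the image of $\sq(u)$.
\end{defn}

Both sides of \eqref{eqn:assembly} map to $\Gamma(N;\Delta_\sharp S^\tau)$, so its cofiber is unchanged if $R$ is replaced by $D_2$. Write $LM=M\times_NM$. Interchanging the two factors reflects loops. Let $\kappa$ be the sum of the two pullbacks of $\tau$ and the pullback of $\nu$, with the evident $C_2$-action. The spectrum $\Delta_\sharp S^\tau\wedge\Delta_\sharp S^\tau$ is pushed forward from $LM$, and duality on $N$ gives
\[
\Lambda(M)\simeq(LM^\kappa/M^\kappa)_{hC_2}.
\]
The component of $\mu$ is the Hopf invariant of the umkehr map modulo constant loops. This is the description of $\mu_M$ in \cite[\S5.1]{KN}.

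The space $\cN(M)$ is the space of lifts of $\sq(u)$ along \eqref{eqn:assembly}. By \eqref{eqn:umkehr}, a lift consists of
\begin{itemize}
\item a section $\delta$ of $R(S^\tau)\to S^\tau$ over $M$, and
\item a path over $u$ from $\sq(u)$ to the image of $u$ under the section of $R(\Delta_\sharp S^\tau)\to\Delta_\sharp S^\tau$ induced by $\delta$.
\end{itemize}
Again by \eqref{eqn:umkehr}, a point of $\cC(M)$ consists of
\begin{itemize}
\item a fibration $\xi$ with an equivalence $S^\tau\simeq\Sigma^\infty S^\xi$, and
\item a lift of $u$ to a section of the parametrized space $\Delta_\sharp S^\xi$.
\end{itemize}
Taking $\delta=\delta_{S^\xi}$ and applying $Y\to P_2Y$ to the fibers of $\Delta_\sharp S^\xi$ defines a map $\cC(M)\to\cN(M)$.

\begin{prop}\label{prop:hopf}
The map $\cC(M)\to\cN(M)$ is $(d-3)$-connected.
\end{prop}

\begin{proof}
We compare the two pieces of data in turn. First fix $\xi$ and its stable identification with $\tau$. The fibers of $\Delta_\sharp S^\xi$ are $(d-1)$-connected, and $N$ has dimension $2d$. By \eqref{eqn:ehp}, the map between the spaces of second data is $(d-2)$-connected.

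The map between the spaces of first data is induced by a map of spaces over $M$. So it suffices to show that this map is $(2d-3)$-connected on each fiber. Let $G_d$, $F_d$ and $G$ be the monoids of self-equivalences of the unbased $S^{d-1}$, the based $S^d$ and the sphere spectrum. The map on fibers is the composite
\[
G/G_d\to G/F_d\to\mathcal S,
\]
where $\mathcal S$ is the space of sections of $R(\Sigma^\infty S^d)\to\Sigma^\infty S^d$.

The suspension map $G_d\to F_d$ is at least $(2d-4)$-connected (\cite{J}, \cite{H}). So the first arrow is $(2d-3)$-connected. The source and target of the second arrow are connected. On loop spaces it is the map from the fiber of $\Omega^dS^d\to\Omega^dQS^d$ to the fiber of $\Omega^dP_2S^d\to\Omega^dQS^d$, both taken over the identity. By \eqref{eqn:ehp} that map is $(2d-2)$-connected. So the second arrow is $(2d-1)$-connected.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

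\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix a symmetric diagonal and define $\ell$ by \eqref{eqn:ell}. Given $V$, choose $A$ and $\beta$ as in Proposition \ref{prop:half}. The image of $A\cdot-$ in $H_d(W)$ and the class $\psi+\beta$ have the same image in $H_d(\bar N)$. By the Mayer--Vietoris sequence of the square in Lemma \ref{lem:W}, both come from a single element of $H_d(Z)$. By duality we may write this element as $z\cdot-$, with $z\in H^d(Z;\cV)$.

The class $(A,z)\in H^d(N\amalg Z;\cV)$ is now orthogonal to every class restricted from $W$. Lemma \ref{lem:bordism} gives $q_N(A)=q_Z(z)$. The left side represents $\Arf(M;V)$, and the right side is congruent to $\ell$ by Proposition \ref{prop:local}.
\end{proof}

Let $f\colon M\to X$ be as in Proposition \ref{prop:additive}, and let $V,V'$ be plane systems over $k$ with $w(V)=w(V')$. By Example \ref{ex:manifold}, Theorem \ref{thm:rigid} applies to the manifold $M$. Hence
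\begin{equation}\label{eqn:difference}
\Arf(X;V)+\Arf(X;V')=\Arf(\sigma(f)\otimes V)+\Arf(\sigma(f)\otimes V').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
The two conditions are homotopy invariant and hold for closed PL manifolds. Conversely, a PL reduction provides a degree one normal map $f\colon M\to X$. By Theorem \ref{thm:unil},
\[
\sigma(f)=\theta_0+\theta(\rho,\rho')\quad\text{with }\theta_0\in L_d(\Z).
\]
Put $\varphi=\varphi_{\rho,\rho'}$, and let $k=\F_2(t)$ be the field of rational functions. Apply \eqref{eqn:difference} to $V_t$ and $V_1$. By Lemma \ref{lem:dihedral},
\begin{equation}\label{eqn:phi}
\Arf(X;V_t)+\Arf(X;V_1)=\varphi(t)+\varphi(t^{-1}).
\end{equation}
Since $X$ has a symmetric diagonal, the left side vanishes by Theorem \ref{thm:rigid}.

We may represent $\varphi$ by a polynomial in which only odd powers of $x$ occur. If it is non-zero, the right side of \eqref{eqn:phi} has a pole of odd order at infinity. But every pole of an element of $\wp(k)$ has even order. So $\varphi=0$, and Theorem \ref{thm:unil} gives $\sigma(f)=\theta_0$.

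If $\theta_0\ne0$, take the connected sum of $f$ with the normal map from the closed PL Kervaire manifold to $S^d$. In either case we obtain a normal map to $X$ with zero surgery obstruction. As $d\ge6$, it is normally bordant to a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Suppose first that $d=2n$ with $n$ odd. Let $\pi$ be $D_\infty$ or its dihedral quotient of order $14$, and let $\theta$ be the image of $\theta(1,1)$ in $L_d(\Z[\pi])$. We realize $\theta$ by the usual gluing construction.

Let $U\subset\mathbb R^d$ be a regular neighborhood of a finite $2$-complex with fundamental group $\pi$. Apply Wall's realization theorem \cite[thm.~5.8]{W2} to $\partial U$, and attach the resulting cobordism to $U$. This gives a degree one normal map $g\colon(Y,\partial Y)\to(U,\partial U)$ with trivial target bundle and surgery obstruction $\theta$. It is an isomorphism on fundamental groups and a homotopy equivalence on the boundary. Then
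\[
X=Y\cup_{\partial g}U
\]
is a finite oriented Poincar\'e space with fundamental group $\pi$. The map $1\cup g$ from the double of $Y$ to $X$ is a degree one normal map, with trivial target bundle and obstruction $\pm\theta$. In particular, the Spivak fibration of $X$ is trivial.

By \eqref{eqn:even}, $X$ has a diagonal. By \eqref{eqn:difference} and Lemma \ref{lem:dihedral},
\[
\Arf(X;V_t)+\Arf(X;V_1)=t+t^{-1}.
\]
For $\pi=D_\infty$ take $k=\F_2(t)$. As we have just seen, $t+t^{-1}\notin\wp(k)$. For the finite group take $k=\F_8$, and let $t$ be a root of $x^3+x+1$. Then $t^7=1$, and $t^{-1}$ is a root of $x^3+x^2+1$. So $t+t^{-1}$ has trace $1$ over $\F_2$, and again it does not lie in $\wp(k)$. By Theorem \ref{thm:rigid}, $X$ has no symmetric diagonal in either case.

For the dimensions divisible by four, consider $X\times\mathbb RP^2$. The external smash product of the collapses of the two factors is nondegenerate. So the product has a diagonal by Proposition \ref{prop:compress}.

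Let $V$ be a plane system on $X$, and let $y$ generate $H^1(\mathbb RP^2;\F_2)$. The middle cohomology of the product is
\[
H^n(X;V)\,y\ \perp\ \bigl(H^{n+1}(X;V)\oplus H^{n-1}(X;V)\,y^2\bigr).
\]
The norm vanishes on $H^{n+1}(X;V)$ for reasons of degree, so the second summand has a Lagrangian. For $x\in H^n(X;V)$, properties (N2) and (N3) give
\[
\Nm(xy)=\Nm(x)(y^2+w(V)y)=\Nm(x)\,y^2 .
\]
Hence $\Arf(X\times\mathbb RP^2;V)=\Arf(X;V)$. By Theorem \ref{thm:rigid}, the product has no symmetric diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Compose the maps of Propositions \ref{prop:compress} and \ref{prop:hopf}. Both are defined without choices, so the composite is natural.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classify}]
For $d\ge5$, Theorem \ref{thm:moduli} gives a bijection $\pi_0\cE(M)\cong\pi_0\cN(M)$. When non-empty, the latter set is a torsor over $\pi_1\Lambda(M)$.

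Suppose that $M$ is simply connected. Then $LM^\kappa/M^\kappa$ is $0$-connected, and its first homotopy group is
\[
H_1(LM,M)\cong\pi_1(\Omega M)\cong\pi_2(M).
\]
Reflection of loops acts on $\pi_1(\Omega M)$ by $-1$. The interchange of the two copies of $S^\tau$ has degree $(-1)^d$. So $\pi_1\Lambda(M)$ is the group of coinvariants of $\pi_2(M)$ under multiplication by $(-1)^{d+1}$.
\end{proof}

\end{document}
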